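\documentclass[12pt, a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{\large\bf Cartan determinants and $n$-recollements:\\
a short proof by adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

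\begin{abstract}
A short proof is given of the theorem of Han and Qin that, over any
field, the Cartan determinant is multiplicative along
$n$-recollements with $n \geq 2$. The recollement provides two
mutually adjoint surjections of Grothendieck groups, and the theorem
follows by taking the determinant of their composition with the
Cartan map. The two companion theorems of Han and Qin, on
homological smoothness and Gorensteinness, are also proved directly
from the definition of an $n$-recollement.
\end{abstract}

\section{\large Introduction}

\indent\indent We work over an arbitrary field $k$. Algebras are
associative and unital, functors are $k$-linear, and $\D A$ stands for
the unbounded derived category of right modules over an algebra $A$.
A recollement, in the sense of Beilinson, Bernstein and Deligne
\cite{BBD82}, cuts a triangulated category into two pieces by means
of three layers of adjoint functors. Further layers give the ladders
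of \cite{BGS88,AKLY17} and the $n$-recollements of Han and Qin
\cite{QH16}. Using them, Han and Qin reduced the Cartan determinant
conjecture and the Gorenstein symmetry conjecture to algebras whose
derived categories cannot be cut any further. Their main theorem,
which lies behind the first reduction, concerns the Cartan matrix
$C(A)$.

\medskip

{\bf Theorem I.} {\it Suppose that $A$, $A'$ and $A''$ are finite
dimensional algebras and that, for some $n \geq 2$, there is an
$n$-recollement of $\D A$ relative to $\D A'$ and $\D A''$. Then
$\det C(A) = \det C(A') \cdot \det C(A'')$.}

\medskip

Over an algebraically closed field, $C(A)$ is the Gram matrix of the
Euler form on perfect complexes. This is the classical reason for the
derived invariance of $\det C(A)$ \cite[Proposition 1.5]{BS05}, and
it makes Theorem I an instance of the familiar fact that a
semiorthogonal decomposition has a block triangular Gram matrix; see
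for example \cite[Section 1.2]{LSZ26} for smooth proper dg
categories. Over a general field, the Gram determinant has an extra
factor coming from the endomorphism rings of the simple modules. The
proof in \cite{QH16}, the only one we know in this generality,
therefore goes twice through the problem. It establishes restriction
criteria for recollements, quotes the additivity of the number of
simple modules \cite[Proposition 6.5]{AKLY17}, and constructs new
bases of two Grothendieck groups in which the Cartan map is block
triangular. This gives the formula up to sign. It then triangularizes
the Gram matrix as well, and compares the two results according to
whether $\det C(A)$ vanishes.

We keep from \cite{QH16} the block triangular shape and the idea that
Euler characteristics control the sign. The simplification comes from
using the pair of functors $(i_*,j_!)$ on perfect complexes together
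with its {\it right adjoint} $(i^!,j^!)$ on bounded complexes. Let $U$
and $V$ be the two integer matrices so obtained. They are surjective
in opposite directions, hence square and unimodular. They are adjoint,
hence their determinants have the same sign. Finally, $V\,C(A)\,U$ is
block triangular with diagonal blocks $C(A')$ and $C(A'')$. No new
bases, second triangularization or case distinction are needed, and
the additivity of the number of simple modules comes out as a
by-product. The only preparation is the elementary
Lemma~\ref{Lemma-triple}.

For completeness we also prove the other two theorems of \cite{QH16}.

\medskip

{\bf Theorem II.} {\it Suppose given an $n$-recollement of $\D A$
relative to $\D B$ and $\D C$, where $A$, $B$ and $C$ are arbitrary
algebras.

{\rm (1)} Homological smoothness passes from $A$ to $B$.

{\rm (2)} For $n \geq 2$, it passes from $A$ to both $B$ and $C$.

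{\rm (3)} For $n \geq 3$, it also passes from $B$ and $C$ together to
$A$.}

\medskip

{\bf Theorem III.} {\it Suppose given an $n$-recollement of $\D A$
relative to $\D B$ and $\D C$, where $A$, $B$ and $C$ are finite
dimensional algebras.

{\rm (1)} For $n \geq 3$, Gorensteinness passes from $A$ to both $B$
and $C$.

{\rm (2)} For $n \geq 4$, it also passes from $B$ and $C$ together to
$A$.}

\medskip

Theorem II (1) goes back to Keller \cite[Proposition 3.10 (c)]{Kel11},
and Theorem III (1) to Pan \cite{Pan13}. Lunts and Schn\"urer
\cite{LS14} proved a smoothness criterion for triangular dg algebras
which is closely related to Theorem II (3). For these two theorems we
follow the overall strategy of \cite{QH16}. The gain is that we need
neither the results just named, nor the restriction criteria of
\cite{AKLY17}, nor the recollements of tensor product algebras and
opposite algebras constructed in \cite{Han14}.

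There are four more sections. Section 2 recalls $n$-recollements and
contains the lemma on adjoint triples. Theorem I is proved in section
3. Sections 4 and 5 treat Theorems II and III respectively, and are
not used in the proof of Theorem I.

\section{\large $n$-recollements and adjoint triples}

\indent\indent In this section, we recall the definitions and
determine which layers of an $n$-recollement preserve perfect
complexes and bounded complexes. We write $F \dashv G$ when $F$ is
left adjoint to $G$.

\subsection{Layers of an $n$-recollement}

\begin{definition}[\cite{BBD82}]
A {\it recollement} of a triangulated category $\T$ relative to
triangulated categories $\T_1$ and $\T_2$ consists of three layers of
triangle functors
$$\xymatrix@!=4pc{ \T_1 \ar[r]^{i_*} & \T \ar@<-3ex>[l]_{i^*}
\ar@<+3ex>[l]_{i^!} \ar[r]^{j^!} & \T_2
\ar@<-3ex>[l]_{j_!} \ar@<+3ex>[l]_{j_*}}$$
with $i^* \dashv i_* \dashv i^!$ and $j_! \dashv j^! \dashv j_*$. One
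requires that $i_*$, $j_!$ and $j_*$ be fully faithful, that
$j^!i_*=0$, and that for every $M \in \T$ the adjunction morphisms fit
into triangles
\begin{equation}\label{triangles}
j_!j^!M \to M \to i_*i^*M \to , \qquad
i_*i^!M \to M \to j_*j^!M \to .
\end{equation}
\end{definition}

By adjunction and full faithfulness,
\begin{equation}\label{relations}
i^!i_* \cong \id, \qquad j^!j_! \cong \id \cong j^!j_*, \qquad
j^!i_*=0, \qquad i^!j_*=0.
\end{equation}

\begin{definition}[\cite{QH16}]
For $n \geq 1$, an {\it $n$-recollement} of $\T$ relative to $\T_1$
and $\T_2$ is a recollement as above, continued downwards by right
adjoints to $n+2$ layers, so that any three adjacent layers are a
recollement. The roles of $\T_1$ and $\T_2$ are exchanged at each
step.
\end{definition}

We number the layers from the top. Thus layers 1, 2 and 3 are
$(i^*,j_!)$, $(i_*,j^!)$ and $(i^!,j_*)$.

\subsection{Adjoint triples between derived categories}

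\indent\indent For an object $M$ of a triangulated category, let
$\thick M$ be the smallest thick subcategory containing it. The
category $\per A = \thick A \subseteq \D A$ of perfect complexes
consists of the compact objects of $\D A$ \cite[Section 5]{Kel94}. If
$A$ is finite dimensional, we view $\D^b(\fmod A)$ as the subcategory
of $\D A$ of complexes with finite dimensional total cohomology. The
next lemma is well known; compare \cite[Lemma 2.7]{AKLY17}.

\begin{lemma}\label{Lemma-triple}
Let $R$ and $S$ be algebras, and $F \dashv G \dashv H$ triangle
functors with $F,H : \D R \to \D S$. Then $F$ preserves perfect
complexes. If $R$ and $S$ are finite dimensional, then $G$ preserves
$\D^b(\fmod)$.
\end{lemma}

\begin{proof}
Being a left adjoint, $G$ commutes with direct sums. Hence so does
$\Hom(FX,-) \cong \Hom(X,G-)$ for compact $X$, that is, $FX$ is
compact. In particular $FR$ is perfect. So for $M \in \D^b(\fmod S)$
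the space $\bigoplus_l H^l(GM) \cong \bigoplus_l \Hom(FR,M[l])$ is
finite dimensional.
\end{proof}

Consequently, in an $n$-recollement of derived categories of algebras,
{\it layers $1,\dots,n$ preserve perfect complexes}, and for finite
dimensional algebras {\it layers $2,\dots,n+1$ preserve
$\D^b(\fmod)$}.

\section{\large $n$-recollements and Cartan matrices}

\indent\indent In this section, we prove Theorem I.

Let $A$ be a finite dimensional algebra. Choose representatives
$P_1,\dots,P_r$ of its indecomposable projective modules, with simple
tops $S_1,\dots,S_r$. The Grothendieck groups
$$K_0(A) := K_0(\per A), \qquad G_0(A) := K_0(\D^b(\fmod A))$$
are free of the same rank $r$, with bases $[P_u]$ and $[S_u]$
respectively. All matrices below refer to these bases. The {\it Cartan
matrix} $C(A)$ is the matrix of the map $c_A : K_0(A) \to G_0(A)$,
$[X] \mapsto [X]$. The {\it Euler pairing}
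$K_0(A) \times G_0(A) \to \mathbb{Z}$ is given by
$$\langle [X],[M] \rangle = \sum_{l \in \mathbb{Z}} (-1)^l
\dim_k \Hom_{\D A}(X,M[l]).$$
Its matrix $\Delta_A$ is diagonal, with entries
$\dim_k \Hom_A(P_u,S_u) > 0$. Hence $\det \Delta_A > 0$. The
determinant of the empty matrix is taken to be $1$.

\begin{theorem}\label{Theorem-Cartan}
Given finite dimensional algebras $A$, $A'$, $A''$ and an
$n$-recollement of $\D A$ relative to $\D A'$ and $\D A''$ with
$n \geq 2$, we have
$$\det C(A) = \det C(A') \cdot \det C(A'').$$
\end{theorem}

\begin{proof}
By Lemma~\ref{Lemma-triple}, the functors $i^*,j_!,i_*,j^!$ act on
$K_0$, and the functors $i_*,j^!,i^!,j_*$ act on $G_0$. Let $U$ and
$V$ be the matrices of
\begin{align*}
\varphi &: K_0(A') \oplus K_0(A'') \to K_0(A), &
(x',x'') &\mapsto i_*x' + j_!x'', \\
\psi &: G_0(A) \to G_0(A') \oplus G_0(A''), &
y &\mapsto (i^!y,\, j^!y).
\end{align*}

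Both maps are surjective, because (\ref{triangles}) and
(\ref{relations}) give
$$\varphi(i^*x,\, j^!x) = x, \qquad \psi(i_*y' + j_*y'') = (y',y'').$$
If $r$, $r'$, $r''$ are the ranks for $A$, $A'$, $A''$, it follows
that $r \leq r'+r'' \leq r$. So $U$ and $V$ are square and have
determinant $\pm 1$.

The adjunctions $i_* \dashv i^!$ and $j_! \dashv j^!$ give
$\langle \varphi(x',x''),y \rangle =
\langle x',i^!y \rangle + \langle x'',j^!y \rangle$, that is,
$$U^{\tr} \cdot \Delta_A = \diag(\Delta_{A'},\Delta_{A''}) \cdot V.$$
So $\det U$ and $\det V$ have the same sign, and
$\det U \cdot \det V = 1$.

Finally, by (\ref{relations}) the map $\psi c_A \varphi$ sends
$(x',x'')$ to $(c_{A'}x' + i^!c_Aj_!x'',\, c_{A''}x'')$, that is,
$$V \cdot C(A) \cdot U =
\begin{bmatrix} C(A') & \ast \\ 0 & C(A'') \end{bmatrix}.$$
Taking determinants proves the theorem.
\end{proof}

The proof has also established the following case of
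\cite[Proposition 6.5]{AKLY17}, which was an input in \cite{QH16}.

\begin{corollary}
Under the hypotheses of Theorem~\ref{Theorem-Cartan}, the number of
simple $A$-modules is the sum of the corresponding numbers for $A'$
and $A''$. \qed
\end{corollary}

\begin{remark}
The only property of $\Delta_A$ used above is that its determinant is
positive. With length in place of dimension, Lemma~\ref{Lemma-triple}
and Theorem~\ref{Theorem-Cartan} thus hold, with the same proofs, for
artin algebras over a commutative artinian ring $k$.
\end{remark}

\section{\large $n$-recollements and homologically smooth algebras}

\indent\indent In this section, we prove Theorem II. Algebras may be
infinite dimensional, and a {\it bimodule} means a complex of
bimodules on which $k$ acts centrally.

An algebra $A$ is {\it homologically smooth} if it is perfect over
$A^e = A^{\op} \otimes_k A$. All three parts of Theorem II rest on one
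standard observation.

\begin{lemma}\label{Lemma-tensor}
Let $R$ be homologically smooth, $U$ an $S$-$R$-bimodule and $V$ an
$R$-$S$-bimodule. If $U$ and $V$ are perfect over $S$, then
$U \otimes^L_R V$ is perfect over $S^e$.
\end{lemma}

\begin{proof}
The triangle functor
$U \otimes^L_R - \otimes^L_R V : \D(R^e) \to \D(S^e)$ sends $R^e$ to
the perfect object $U \otimes_k V$. So it sends $R \in \thick R^e$ to
a perfect object.
\end{proof}

We shall also use Keller's construction of bimodules
\cite[Section 9]{Kel94}: if $Y \in \D A$ has endomorphism algebra $R$
and $\Hom(Y,Y[l])=0$ for $l \neq 0$, then $Y$ may be chosen to be an
$R$-$A$-bimodule for which $R \to \RHom_A(Y,Y)$ is a
quasi-isomorphism. Indeed, take $Y$ homotopically projective. The dg
algebra $E = \tau_{\leq 0}\Hom^\bullet_A(Y,Y)$ acts on $Y$ and maps
quasi-isomorphically onto $R$, so $Y$ can be replaced by
$R \otimes^L_E Y$.

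\begin{theorem}\label{Theorem-smooth}
Consider an $n$-recollement of $\D A$ relative to $\D B$ and $\D C$.

{\rm (1)} If $A$ is homologically smooth, then $B$ is homologically
smooth.

{\rm (2)} If $n \geq 2$ and $A$ is homologically smooth, then $B$ and
$C$ are homologically smooth.

{\rm (3)} If $n \geq 3$ and $B$ and $C$ are homologically smooth, then
$A$ is homologically smooth.
\end{theorem}

\begin{proof}
Choose $Y = i_*B$ to be a $B$-$A$-bimodule and $X = j_!C$ to be a
$C$-$A$-bimodule as above. Then
$$\RHom_A(Y,Y) \cong B, \quad \RHom_A(X,X) \cong C, \quad
\RHom_A(X,Y)=0.$$
Since $i^*A$ is perfect, $i_*i^*A \in \thick Y$.

\medskip

(1) The functor $i_*$ is fully faithful and commutes with direct sums.
So its essential image is a localizing subcategory in which $Y$ is
compact, and this subcategory contains $N \otimes^L_B Y$ for all
$N \in \D B$. Hence both sides of the unit
$N \to \RHom_A(Y, N \otimes^L_B Y)$ commute with direct sums. The unit
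is invertible for $N=B$, and therefore for all $N$. Thus
$- \otimes^L_B Y$ is fully faithful.

The unit $A \to i_*i^*A$ induces an isomorphism
$\RHom_A(i_*i^*A,Y) \cong Y$ in $\D(B^{\op})$. As
$i_*i^*A \in \thick Y$ and $\RHom_A(Y,Y) \cong B$, it follows that $Y$
is perfect over $B$. So the $A$-$B$-bimodule
$T = \RHom_{B^{\op}}(Y,B)$ is perfect over $B$, and
$- \otimes^L_B Y \cong \RHom_B(T,-)$. This functor is fully faithful
and right adjoint to $- \otimes^L_A T$, so the counit is invertible.
At $B$, the counit is the evaluation map $Y \otimes^L_A T \to B$,
which is a morphism in $\D(B^e)$. By Lemma~\ref{Lemma-tensor} with
$R=A$ and $S=B$, the algebra $B$ is homologically smooth.

\medskip

(2) Apply (1) to layers $1,2,3$ and to layers $2,3,4$.

\medskip

(3) Now layers $1,2,3$ preserve perfect complexes. In particular $X$
and $Y$ are perfect over $A$, and so are $X^* = \RHom_A(X,A)$ and
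$Y^* = \RHom_A(Y,A)$. Complete the evaluation map to a triangle
\begin{equation}\label{diagonal}
Y^* \otimes^L_B Y \to A \to Q \to \qquad \mbox{in } \D(A^e).
\end{equation}
For $M \in \D A$, the object $M \otimes^L_A Q$ is the cone of the
evaluation map $\RHom_A(Y,M) \otimes^L_B Y \to M$. Taking $M=Y$ gives
$Y \otimes^L_A Q = 0$. Taking $M=X$ shows that the $C$-$A$-bimodule
$Z = X \otimes^L_A Q$ is perfect over $A$. Indeed, $i^!X$ is perfect,
so $i_*i^!X \in \thick Y$, and hence
$\RHom_A(Y,X) \cong \RHom_A(Y,i_*i^!X)$ is perfect over $B$.

Evaluation also gives a morphism
$$\varepsilon : X^* \otimes^L_C Z =
X^* \otimes^L_C X \otimes^L_A Q \to Q \qquad \mbox{in } \D(A^e).$$
The morphism $X \otimes^L_A \varepsilon$ is invertible because
$X \otimes^L_A X^* \cong C$. The morphism $Y \otimes^L_A \varepsilon$
is invertible because $Y \otimes^L_A X^* = 0$ and
$Y \otimes^L_A Q = 0$. Since $j^!A$ and $i^*A$ are perfect,
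(\ref{triangles}) gives $A \in \thick(X \oplus Y)$. Hence
$\varepsilon$ itself is invertible. The outer terms of
(\ref{diagonal}) are therefore $Y^* \otimes^L_B Y$ and
$X^* \otimes^L_C Z$. Both are perfect over $A^e$ by
Lemma~\ref{Lemma-tensor}, and thus so is $A$.
\end{proof}

\section{\large $n$-recollements and Gorenstein algebras}

\indent\indent In this section, we prove Theorem III. Algebras are
finite dimensional, and $D = \Hom_k(-,k)$.

Let $K^b(\inj A) = \thick DA$ be the subcategory of $\D A$ of objects
isomorphic to bounded complexes of finite dimensional injective
modules. The algebra $A$ is {\it Gorenstein} if it has finite
injective dimension on both sides. This says that $A \in K^b(\inj A)$
and $DA \in \per A$, or equivalently that $\per A = K^b(\inj A)$.

The following complement to Lemma~\ref{Lemma-triple} is also known;
compare \cite[Lemma 1]{QH16}.

\begin{lemma}\label{Lemma-injective}
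Let $F \dashv G \dashv H$ be triangle functors with
$F,H : \D R \to \D S$. Then $H$ preserves $K^b(\inj)$.
\end{lemma}

\begin{proof}
For $P \in \per S$, the object $\nu P = P \otimes^L_S DS$ lies in
$K^b(\inj S)$ and represents $D\Hom(P,-)$ on $\D S$. As $FR$ is
perfect, we get
\begin{align*}
\Hom(-,H(DR)) &\cong \Hom(G-,DR) \cong D\Hom(R,G-) \\
&\cong D\Hom(FR,-) \cong \Hom(-,\nu FR).
\end{align*}
Hence $H(DR) \cong \nu FR \in K^b(\inj S)$.
\end{proof}

So layers $3,\dots,n+2$ of an $n$-recollement preserve $K^b(\inj)$,
while layers $1,\dots,n$ preserve perfect complexes. The theorem comes
from the overlap of these two ranges.

\begin{theorem}\label{Theorem-Gorenstein}
Consider an $n$-recollement of $\D A$ relative to $\D B$ and $\D C$.

{\rm (1)} If $n \geq 3$ and $A$ is Gorenstein, then $B$ and $C$ are
Gorenstein.

{\rm (2)} If $n \geq 4$ and $B$ and $C$ are Gorenstein, then $A$ is
Gorenstein.
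\end{theorem}

\begin{proof}
Write $(i_\#,j^\#)$ for layer 4, so that $i^! \dashv i_\#$ and
$j_* \dashv j^\#$.

(1) Layers 2 and 3 preserve perfect complexes, and layers 3 and 4
preserve $K^b(\inj)$. Since $i^!i_* \cong \id \cong i^!i_\#$, the
categories $\per B$ and $K^b(\inj B)$ are the essential images under
$i^!$ of $\per A$ and $K^b(\inj A)$ respectively. Since
$j^!j_* \cong \id \cong j^\#j_*$, the categories $\per C$ and
$K^b(\inj C)$ are their preimages under $j_*$. So the equality
$\per A = K^b(\inj A)$ passes to $B$ and to $C$.

(2) Now layers 3 and 4 preserve both classes of objects. By the
triangle $j_*j^\#M \to M \to i_\#i^!M \to$, an object $M \in \D A$ is
perfect if and only if $i^!M$ and $j^\#M$ are, and likewise for
$K^b(\inj)$. If the two classes agree over $B$ and over $C$, they
therefore agree over $A$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{AKLY17} L. Angeleri H\"ugel, S. Koenig, Q. Liu and D. Yang,
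Ladders and simplicity of derived module categories, J. Algebra 472
(2017), 15--66; arXiv:1310.3479. (Results are numbered as quoted in
\cite{QH16}.)

\bibitem{BBD82} A.A. Beilinson, J. Bernstein and P. Deligne, Faisceaux
pervers, Ast\'erisque 100 (1982), 5--171.

\bibitem{BGS88} A.A. Beilinson, V.A. Ginsburg and V.V. Schechtman,
Koszul duality, J. Geom. Phys. 5 (1988), 317--350.

\bibitem{BS05} R. Bocian and A. Skowro\'nski, Weakly symmetric
algebras of Euclidean type, J. Reine Angew. Math. 580 (2005),
157--199.

\bibitem{Han14} Y. Han, Recollements and Hochschild theory, J. Algebra
397 (2014), 535--547.

\bibitem{QH16} Y. Han and Y. Qin, Reducing homological conjectures by
$n$-recollements, arXiv:1410.3223; published as Y. Qin and Y. Han,
Algebr. Represent. Theory 19 (2016), 377--395. (We refer to the arXiv
version.)

\bibitem{Kel94} B. Keller, Deriving DG categories, Ann. Sci. \'Ecole
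Norm. Sup. (4) 27 (1994), 63--102.

\bibitem{Kel11} B. Keller, Deformed Calabi--Yau completions, J. Reine
Angew. Math. 654 (2011), 125--180.

\bibitem{LSZ26} Y. Liu, Y. Shen and Z. Zhang, Cartan determinants in
algebraic geometry, arXiv:2609.29598.

\bibitem{LS14} V.A. Lunts and O.M. Schn\"urer, Smoothness of
equivariant derived categories, Proc. London Math. Soc. 108 (2014),
1226--1276; arXiv:1205.3132.

\bibitem{Pan13} S. Pan, Recollements and Gorenstein algebras, Int. J.
Algebra 7 (2013), 829--832.

\end{thebibliography}

\end{document}
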